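\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\lt}{\operatorname{lt}}
\newcommand{\m}{\mathbf m}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\td}{\tilde\delta}
\newcommand{\Pol}{\mathrm{Pol}}

\begin{document}
\title{Optimal matrix representation of the stationary measure\\ for the multispecies ASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{Abstract}
The stationary measure of the $N$ species asymmetric simple exclusion process on a ring is known to be a trace of products of matrices built from $N(N-1)/2$ oscillators. We prove that this number is optimal for every $N$ and every asymmetry $q\neq0,1$, even if the matrices may depend on the site and on the particle numbers. The least size of finite matrices on a ring of length $L$ is of order $L^{N(N-1)/2}$. We also determine the linear relations among products of the matrices with given particle numbers. This gives a closed formula for the rank of the stationary measure across a cut, valid when the rest of the ring holds enough particles of each species.

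\section{Introduction}

Many exact steady states of exclusion processes have the matrix product form introduced by Derrida, Evans, Hakim and Pasquier \cite{DEHP}. On a ring the first nontrivial case has two species, and it was solved in \cite{DJLS} with matrices built from a single oscillator. The totally asymmetric process with three species was treated in \cite{MMR}. Building on work of Angel \cite{Angel}, Ferrari and Martin \cite{FM} described its stationary measure for any number $N$ of species by queues in series. Evans, Ferrari and Mallick \cite{EFM} turned this description into matrices which are sums of tensor products of $\binom N2$ oscillators, and gave an algebraic proof for $N=3$.

Prolhac, Evans and Mallick \cite{PEM} then proved the formula for all $N$ and extended it to partial asymmetry, again with $\binom N2$ oscillators. The same matrices were later derived from the Yang--Baxter equation \cite{CGW,KOS}. Variants of the construction appear in \cite{AAMP}, and the associated multiline queues in \cite{Martin,CMW}. These works leave open whether so many tensor factors are needed. The algebraic structure of the matrices for $N>2$ was also raised as a problem in \cite{EFM}. Our aim is to settle the first question for the partially asymmetric process and, in doing so, to describe that structure.

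We define the model as follows. Each site of the ring $\mathbb Z_L$ carries a letter from $\{0,1,\dots,N\}$, where $N\geq2$. The letter $0$ is a hole, and $\alpha\ge1$ is a particle of class $N+1-\alpha$ in the convention of \cite{EFM}. For $\alpha<\beta$, neighbouring letters are exchanged according to
\begin{equation}\label{rules}
\beta\,\alpha\to\alpha\,\beta\quad\text{with rate }1,\qquad
\alpha\,\beta\to\beta\,\alpha\quad\text{with rate }q .
\end{equation}
The \emph{content} of a word is the vector $\m=(m_0,\dots,m_N)$ counting its letters, and $|\m|=\sum m_\alpha$. A \emph{sector} is the set of configurations with a given content $(P_0,\dots,P_N)$, all $P_\alpha\geq1$. It carries a unique stationary measure $\pi$.

Cut the ring into two arcs and consider the matrix
\[
M(\m,\m')=\big(\pi(uv)\big)_{u,v},
\]
where $u$ runs over words of content $\m$, $v$ runs over words of content $\m'$, and $\m+\m'$ is the content of a sector. The rank of this matrix limits every matrix product representation; such ranks were used in \cite{HS} to search for representations of small size. Put $g=N(N-1)$, $d_0=d_N=N-1$, and $d_\alpha=N-2$ for $0<\alpha<N$. For $\ell=|\m|\geq1$ define
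\begin{equation}\label{h}
h(\m)=\sum_{k=0}^{N-1}(-1)^k\binom{\ell}{k}\prod_{\alpha=0}^N\binom{m_\alpha+d_\alpha-k}{m_\alpha},
\end{equation}
with $\binom{-1}{0}=1$.

\begin{theorem}\label{T1}
Let $q>0$, $q\neq1$, and $\ell=|\m|\ge1$.
\begin{enumerate}
\item[(a)] $\rank M(\m,\m')\leq h(\m)$, with equality if $m'_\alpha>2(N-1)\ell$ for all $\alpha$.
\item[(b)] If all entries of $\m$ and of $\m'$ exceed an integer $n\geq0$, then $\rank M(\m,\m')\geq\binom{n+g}{g}$.
\end{enumerate}
\end{theorem}

To state the consequences, consider formulas valid in a single sector,
\begin{equation}\label{general}
\pi(w)=\Phi\big(\tilde X^{[1]}_{w_1}\tilde X^{[2]}_{w_2}\cdots\tilde X^{[L]}_{w_L}\big),
\end{equation}
where $\Phi$ is a linear functional. Both $\Phi$ and the matrices may depend on the sector, and the matrices may depend on the site. A family of such formulas \emph{uses $k$ oscillators} if, for some fixed $b$, the $\tilde X$ are $b\times b$ matrices whose entries are polynomials of degree at most $b$ in $k$ mutually commuting pairs $\delta_i,\epsilon_i$. Here each pair may obey any relation of the form $\delta_i\epsilon_i=q_i\epsilon_i\delta_i+(\text{terms of degree}\le1\text{ in }\delta_i,\epsilon_i)$. Finally, the Schmidt rank of $\pi$ across an arc of length $\ell$ is $R_\ell=\sum_{|\m|=\ell}\rank M(\m,\m')$, summed over the splittings $\m+\m'$ of the content of the sector.

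\begin{theorem}\label{T2}
Let $q>0$, $q\neq1$. Fix $\rho>0$ and consider sectors with all $P_\alpha\geq\rho L$. Below, $c>0$ depends only on $N$ and $\rho$.
\begin{enumerate}
\item[(a)] Formulas \eqref{general} for infinitely many such sectors cannot use fewer than $\binom N2$ oscillators.
\item[(b)] The least size $b$ of numerical matrices for which \eqref{general} holds with $\Phi=\Tr$ satisfies
\[
cL^{N(N-1)/2}\leq b\leq(2L+1)^{N(N-1)/2}.
\]
\item[(c)] For $1\le\ell\leq L/2$ we have $c\,\ell^{N^2}\leq R_\ell\leq\binom{\ell+N^2}{N^2}$. In any sector with all $P_\alpha\geq2N\ell$,
\begin{equation}\label{r}
R_\ell=r_\ell:=\sum_{k=0}^{N-1}(-1)^k\binom\ell k\binom{\ell+N^2-k(N+1)}{\ell}.
\end{equation}
\end{enumerate}
\end{theorem}

Reflecting the ring and rescaling time replaces $q$ by $1/q$, so we assume $0<q<1$ in the proofs. We work over $\mathbb C$.

Section 2 explains the argument for two species, and Section 3 recalls the matrices for $N$ species. In Section 4 we recover the individual oscillators from these matrices. Section 5 determines the relations among their products. The theorems are proved in Section 6, and Section 7 discusses their scope.

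\section{Two Species ASEP}

An oscillator acts on the space with basis $|0\rangle,|1\rangle,\dots$ by
\[
\epsilon|i\rangle=|i+1\rangle,\qquad \delta|i\rangle=(1-q^i)|i-1\rangle,\qquad A|i\rangle=q^i|i\rangle .
\]
Thus
\begin{equation}\label{osc}
\delta\epsilon-q\epsilon\delta=1-q,\qquad A=1-\epsilon\delta,\qquad A\epsilon=q\epsilon A,\qquad \delta A=qA\delta .
\end{equation}
We declare the basis orthogonal, with $\||i\rangle\|^2=\prod_{j=1}^i(1-q^j)$. Then $\epsilon^*=\delta$ and $A^*=A$.

For $N=2$ the letters $0,1,2$ are represented by $E=1+\epsilon$, $A$ and $D=1+\delta$, and $\pi$ is proportional to the trace of their product \cite{DJLS,PEM}. Suppose $m_1\geq2$. By \eqref{osc},
\[
E^aAE^{m_0-a}=(1+\epsilon)^a(1+q\epsilon)^{m_0-a}A ,
\]
and these $m_0+1$ operators are linearly independent. The same holds for $D^{m_2-b}AD^b$. It follows that the products of content $\m$ span the space of operators $A^{m_1}V$, where $V$ is a combination of the $\epsilon^a\delta^b$ with $a\leq m_0$ and $b\leq m_2$.

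If $m'_0\geq m_2$, $m_1'\geq2$ and $m'_2\geq m_0$, then $V^*A^{m_1'}$ is a combination of products of content $\m'$. Since $\Tr(A^{m_1}VV^*A^{m'_1})>0$ for $V\neq0$, we obtain $\rank M(\m,\m')=(m_0+1)(m_2+1)$.

The general proof also ends with the positivity of a trace. The difficulty for $N\geq3$ is that each matrix mixes many oscillators, so it is not clear which operators $V$ can be produced from words.

\section{The $N$-Species ASEP}

The results of this section are known \cite{EFM,PEM,CGW,KOS}. We include short proofs in the notation needed later.

\subsection{Hierarchical Matrices}

Take commuting oscillators indexed by the pairs $p=(\nu,\beta)$ with $1\leq\beta<\nu\leq N$, and call $\nu$ the \emph{level} of $p$. There are $g/2$ of them. We define polynomials $X_0^{(\nu)}(z),\dots,X^{(\nu)}_\nu(z)$ recursively, starting from $X^{(0)}_0=1$. At level $\nu$ we omit the index $\nu$ and put
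\[
Y_\beta=X^{(\nu-1)}_\beta(z),\qquad
S_\beta=Y_0+\sum_{\gamma=1}^{\beta}\epsilon_\gamma Y_\gamma,\qquad
K_\beta=A_{\beta+1}\cdots A_{\nu-1}\qquad(0\le\beta<\nu).
\]
For $\beta\geq1$ put $\td_\beta=K_\beta\delta_\beta$. The recursion is
\begin{equation}\label{rec}
X_0=S_{\nu-1},\qquad X_1=zK_0Y_0,\qquad
X_{\beta+1}=z\big(K_\beta Y_\beta+\td_\beta S_{\beta-1}\big)\quad(1\leq\beta<\nu).
\end{equation}
At $z=1$ these are the matrices of \cite{PEM}, which reduce to those of \cite{EFM} at $q=0$. The variable $z$ was introduced in \cite{CGW}.

Write $X_\alpha(z)=\sum_jX_{\alpha,j}z^j$. By induction on $\nu\geq1$, the exponents $j$ lie in
\[
I_0=[0,\nu-1],\qquad I_\alpha=[1,\nu-1]\quad(0<\alpha<\nu),\qquad I_\nu=[1,\nu],
\]
and
\begin{equation}\label{low}
X_{0,0}=1,\qquad X_{\beta+1,1}=\td_\beta\quad(\beta\geq1).
\end{equation}
We call the $X_{\alpha,j}$ with $j\in I_\alpha$ the \emph{modes}. The level is $N$ unless we say otherwise. In that case $|I_\alpha|=d_\alpha+1$ and $\sum d_\alpha=g$, so there are $N^2+1$ modes.

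For a word $u$ of length $\ell$ let $X_u(\mathbf z)=X_{u_1}(z_1)\cdots X_{u_\ell}(z_\ell)$ and $X_u=X_u(\one)$, where $\one$ denotes a vector of ones. We shall study two spaces of operators,
\[
\cA_\m=\operatorname{span}\{X_u\}\ \subset\ \cZ_\m=\operatorname{span}\{X_{u_1,j_1}\cdots X_{u_\ell,j_\ell}\},
\]
where $u$ has content $\m$.

\subsection{Algebraic Proof of Stationarity}

On polynomials in $x,y$ define
\[
\partial f=\frac{f(x,y)-f(y,x)}{x-y},\qquad T=q-(x-qy)\partial .
\]
The operator $T$ commutes with multiplication by symmetric polynomials, and $Tf=qf$ for symmetric $f$. Direct calculation gives
\begin{equation}\label{Tid}
(T+1)f=\partial\big((qx-y)f\big),\qquad T^2=(q-1)T+q,\qquad T(yf)=x(T+1-q)f .
\end{equation}
In particular $(T+1)f$ is always symmetric.

\begin{lemma}\label{ZF}
At every level, $X_\alpha(x)X_\alpha(y)$ is symmetric in $x,y$, and
\begin{equation}\label{exch}
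X_\beta(x)X_\alpha(y)=T\big(X_\alpha(x)X_\beta(y)\big)\qquad(\alpha<\beta).
\end{equation}
Consequently $X_\alpha(x)X_\beta(y)+X_\beta(x)X_\alpha(y)$ is symmetric.
\end{lemma}

\begin{proof}
Write $PQ$ for $P(x)Q(y)$, and $P\prec Q$ for $T(PQ)=QP$. By \eqref{Tid},
\begin{equation}\label{shift}
P\prec Q\quad\Longrightarrow\quad T(y\,PQ)=x\,QP+(1-q)x\,PQ,\qquad T(y\,QP)=qx\,PQ .
\end{equation}
Also $T(yf)=xf$ for symmetric $f$. Call a list admissible if $PP$ is symmetric for each member $P$, and $P\prec Q$ whenever $P$ precedes $Q$.

Assume that $(Y_0,\dots,Y_{\nu-1})$ is admissible. Then so is $(Y_0,zY_0)$. For $\beta=1,\dots,\nu-1$ in turn, put $Y=Y_\beta$, use the oscillator $(\nu,\beta)$, and make the replacement
\[
(S,U_0,\dots,U_{\beta-1})\ \longmapsto\ \big(S+\epsilon Y,\ AU_0,\dots,AU_{\beta-1},\ z(Y+\delta S)\big).
\]
Starting from $(Y_0,zY_0)$, the final list is \eqref{rec}. We check that each step preserves admissibility.

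Let $U$ be any of the $U_\gamma$. Both $S$ and $U/z$ are combinations of $Y_0,\dots,Y_{\beta-1}$ with coefficients commuting with all the $Y$'s. Hence $S\prec Y$ and $U/z\prec Y$. The symmetry conditions follow, because $SY+YS=(T+1)(SY)$. The relations among the $AU_\gamma$, as well as $S\prec AU$ and $AU\prec zY$, are immediate. The last identity in \eqref{shift}, together with $A\epsilon=q\epsilon A$ and $\delta A=qA\delta$, gives $\epsilon Y\prec AU$ and $AU\prec z\delta S$. Finally,
\[
T\big(y(S+\epsilon Y)(Y+\delta S)\big)=x\big(YS+\delta\,SS+\epsilon\,YY+(1-q+q\epsilon\delta)SY\big)=x(Y+\delta S)(S+\epsilon Y).\qedhere
\]
\end{proof}

We write $T_i$ and $\partial_i$ for $T$ and $\partial$ acting on $(z_i,z_{i+1})$. The trace of an operator means the sum of its diagonal entries.

\begin{proposition}\label{stat}
In every sector, $0<\Tr X_w<\infty$ and $\pi(w)$ is proportional to $\Tr X_w$.
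\end{proposition}

\begin{proof}
All modes have nonnegative entries, and the entry of $X_\alpha$ at the vacuum is at least $1$. This gives positivity.

For finiteness, let $w$ be a word at level $\nu$ containing all the letters $1,\dots,\nu$. Expand $X_w$ by \eqref{rec} into terms $GY_{w'}$, where $G$ involves only level $\nu$. The letter $1$ contributes $K_0$, which contains every $A_\beta$, so $\Tr G$ is finite. It vanishes unless $G$ has equally many $\epsilon_\beta$ and $\delta_\beta$ for each $\beta$. In that case $w'$ has as many letters $\beta\geq1$ as $w$ has letters $\beta+1$, and induction applies.

Put $W_w(\mathbf z)=\Tr X_w(\mathbf z)$. By Lemma \ref{ZF} and \eqref{Tid}, the net flow into $w$ across the bond $(i,i+1)$, for the weights $W_w(\one)$, equals
\[
\big((T_i-q)W_w\big)(\one)=-(1-q)\Big(\frac{\partial W_w}{\partial z_i}-\frac{\partial W_w}{\partial z_{i+1}}\Big)(\one).
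\]
The trace is cyclic, since the entries are nonnegative, so this also holds for the bond $(L,1)$. The sum over all bonds is zero.
\end{proof}

Thus $\rank M(\m,\m')$ is the rank of the bilinear form $\Tr(GG')$ on $\cA_\m\times\cA_{\m'}$.

\section{Recovering the Oscillators}

\subsection{Leading Terms}

Let $\cO$ be the algebra generated by all $\epsilon_p,\delta_p,A_p^{\pm1}$. It is graded by the \emph{weight} $\omega\in\mathbb Z^{g/2}$: an element of weight $\omega$ acts by $|\mathbf i\rangle\mapsto f(q^{\mathbf i})|\mathbf i+\omega\rangle$ for a Laurent polynomial $f$. Since $0<q<1$, a product of nonzero homogeneous elements is nonzero. An \emph{$A$-monomial} is a Laurent monomial in the $A_p$. It is diagonal with positive entries, and it commutes with any homogeneous element up to a power of $q$.

Order the weights lexicographically, reading the coordinates $p=(\nu,\beta)$ by decreasing $\nu$ and, within a level, by decreasing $\beta$. Let $\lt(Z)$ be the component of largest weight of $Z\neq0$. Then $\lt(ZZ')=\lt(Z)\lt(Z')$. Let $\cG_\m$ be the span of the leading terms of elements of $\cZ_\m$. Every nonzero homogeneous element of $\cG_\m$ is itself such a leading term, and
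\[
\dim\cG_\m=\dim\cZ_\m,\qquad \cG_\m\cG_{\m'}\subset\cG_{\m+\m'}.
\]

By \eqref{rec}, $X_{\beta+1,j+1}$ equals $K_\beta Y_{\beta,j}$ plus terms whose weight at level $\nu$ is lexicographically negative. Replace each $Y_{\beta,j}$ by $X_{\beta+1,j+1}$ in an expression for an element of $\cZ^{(\nu-1)}_\m$. This gives
\begin{equation}\label{lift}
K_0^{m_0}\cdots K_{\nu-1}^{m_{\nu-1}}\ \cG^{(\nu-1)}_{(m_0,\dots,m_{\nu-1})}\ \subset\ \cG^{(\nu)}_{(0,m_0,\dots,m_{\nu-1})}.
\end{equation}
In the same way, $\mu_\alpha^{(\nu)}=\lt X^{(\nu)}_{\alpha,\alpha}$ is an $A$-monomial, given by $\mu_0^{(\nu)}=1$ and $\mu^{(\nu)}_{\beta+1}=K_\beta\mu^{(\nu-1)}_\beta$.

\subsection{Determinants of Modes}

For polynomials $U_i=\sum_jU_{i,j}z^j$ and an interval $I$ of $r$ integers, put
\[
\det\nolimits_I(U_1,\dots,U_r)=\sum_\sigma\operatorname{sgn}(\sigma)\,U_{1,\sigma(1)}\cdots U_{r,\sigma(r)},
\]
summed over the bijections $\sigma:\{1,\dots,r\}\to I$. By the symmetry statements of Lemma \ref{ZF}, this expression is alternating in its arguments when they are chosen among the $X_\alpha$ of one level. In other words, the modes form a Manin matrix, and the next proof is Cramer's rule for such matrices (see \cite{CFR}). Let $\mathbf e_\alpha$ denote the content of the single letter $\alpha$.

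\begin{lemma}\label{det}
The element $\Delta_\nu=\det_{[0,\nu]}(X_0,\dots,X_\nu)$ of $\cZ^{(\nu)}_\one$ is the $A$-monomial
\[
\Delta_\nu=K_0\cdots K_{\nu-1}\Delta_{\nu-1}=\prod_\alpha\mu_\alpha^{(\nu)} .
\]
Moreover $\epsilon_\beta\Delta_\nu\in\cZ^{(\nu)}_{\one-\mathbf e_{\beta+1}}$ for $1\leq\beta<\nu$, and $K_\beta\Delta_\nu\in\cZ^{(\nu)}_\one$ for $0\leq\beta<\nu$.
\end{lemma}

\begin{proof}
Only $X_0$ has a constant term, so $\Delta_\nu=\det_{[1,\nu]}(X_1,\dots,X_\nu)$. By \eqref{rec}, $X_{\beta+1}/z$ is $K_\beta Y_\beta$ plus a combination of $Y_0,\dots,Y_{\beta-1}$, and all coefficients commute with the $Y$'s. Expanding and using the alternating property at level $\nu-1$ gives the formula for $\Delta_\nu$.

Next, $\epsilon_\beta\td_\beta=K_\beta-K_{\beta-1}$. Hence $\epsilon_\beta X_{\beta+1}=z(K_\beta S_\beta-K_{\beta-1}S_{\beta-1})$, and summing over $\beta$ gives
\begin{equation}\label{lin}
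zX_0=X_1+\sum_{\beta=1}^{\nu-1}\epsilon_\beta X_{\beta+1}.
\end{equation}
Substituting \eqref{lin} in the first argument yields
\[
\det\nolimits_{[1,\nu]}(zX_0,X_1,\dots,X_\beta,X_{\beta+2},\dots,X_\nu)=(-1)^\beta\epsilon_\beta\Delta_\nu ,
\]
which proves the second assertion. Multiplying on the right by the mode $\td_\beta$ of \eqref{low} shows that $(K_\beta-K_{\beta-1})\Delta_\nu\in\cZ^{(\nu)}_\one$. Since $K_{\nu-1}=1$, the last assertion follows.
\end{proof}

\subsection{Products of Oscillators}

Call the operators $\epsilon_\beta$, $\td_\beta$ and $K_\beta$ of all levels the \emph{generators}. Let $F_n$ be the span of the products of at most $n$ generators, and $F_{n,\omega}$ its part of weight $\omega$. We need three properties.

\begin{enumerate}
\item[(F1)] $\cZ_\m\subset F_{2(N-1)|\m|}$. Indeed, by \eqref{rec}, each term of a mode contains at most two generators from each of the levels $2,\dots,N$.
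\item[(F2)] $\dim F_n\geq\binom{n+g}{g}$. To see this, take nonnegative integers $a_p,b_p$ with $\sum(a_p+b_p)\leq n$, and set $c_p=\min(a_p,b_p)$. The elements
\[
\prod_p\epsilon_p^{a_p-c_p}\td_p^{\,b_p-c_p}\prod_{p=(\nu,\beta)}\big(K^{(\nu)}_{\beta-1}\big)^{c_p}
\]
lie in $F_n$. They are independent, since the weight determines $a_p-b_p$, and different choices of the $c_p$ give different $A$-monomials.
\item[(F3)] If $V\in F_{n,\omega}$, then $V^*=\kappa V'$ for an $A$-monomial $\kappa$ and some $V'\in F_{n,-\omega}$. This follows from $\epsilon_\beta^*=K_\beta^{-1}\td_\beta$ and $\td_\beta^*=K_\beta\epsilon_\beta$, because the resulting powers of the $K_\beta$ depend only on $\omega$.
\end{enumerate}

\begin{proposition}\label{reach}
For every $n$ and $\omega$ there is an $A$-monomial $\kappa$ such that $\kappa F_{n,\omega}\subset\cG_{n\one}$. In particular $\dim\cZ_{n\one}\geq\binom{n+g}{g}$.
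\end{proposition}

\begin{proof}
For $p=(\nu,\beta)$ let $\chi_p=\mu^{(\nu)}_{\beta+1}$. At level $\nu$, the space $\cG^{(\nu)}_\one$ contains
\[
\Delta_\nu,\qquad \Delta_\nu K_\beta,\qquad\Delta_\nu\chi_p\epsilon_p,\qquad\Delta_\nu\chi_p^{-1}\td_p .
\]
The first two come from Lemma \ref{det}. Up to scalars, the other two are the leading terms of $\epsilon_\beta\Delta_\nu X_{\beta+1,\beta+1}$ and of $X_{\beta+1,1}\prod_{\alpha\neq\beta+1}X_{\alpha,\alpha}$.

By \eqref{lift} and $X_{0,0}=1$, we have $(\Delta_\nu/\Delta_{\nu-1})\cG_\one^{(\nu-1)}\subset\cG^{(\nu)}_\one$. Write $\Delta=\Delta_N$ and $\chi^\omega=\prod\chi_p^{\omega_p}$. We conclude that $\Delta\chi^\omega V\in\cG_\one$ whenever $V$ is $1$ or a generator of weight $\omega$. Multiplying $n$ such elements proves the first claim with $\kappa=\Delta^n\chi^\omega$. The second follows from (F2).
\end{proof}

\section{Relations among the Matrices}

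\subsection{The Quadratic Algebra of Modes}

Modes with the same letter commute, by Lemma \ref{ZF}. Call a product of modes \emph{ordered} if its letters are weakly increasing. Ordered products are indexed by the multiplicities of the modes, so the number of them with content $\m$ is
\[
H(\m)=\prod_\alpha\binom{m_\alpha+d_\alpha}{d_\alpha}.
\]
This is a polynomial in $\m$ of degree $g$.

\begin{proposition}\label{basis}
The ordered products of content $\m$ form a basis of $\cZ_\m$.
\end{proposition}

\begin{proof}
We have
\begin{equation}\label{Tmon}
T(x^iy^j)=\begin{cases}
x^jy^i+(1-q)\sum_{i<a<j}x^ay^{i+j-a},&i<j,\\[2pt]
q\,x^jy^i-(1-q)\sum_{j<a\leq i}x^ay^{i+j-a},&i\geq j .
\end{cases}
\end{equation}
Let $\alpha<\beta$, and compare coefficients of $x^ay^b$ in \eqref{exch}. We find that $X_{\beta,a}X_{\alpha,b}$ equals $X_{\alpha,b}X_{\beta,a}$ times $1$ or $q$, plus a combination of products $X_{\alpha,i}X_{\beta,j}$ with $i+j=a+b$. In each of these extra terms, either $i^2+j^2\geq a^2+b^2+2$, or $(i,j)=(a,b)$ and $a>b$.

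Give $X_{\alpha,j}$ the \emph{height} $N^2j^2-\alpha j$, and add heights in products. The height of an extra term exceeds that of $X_{\alpha,b}X_{\beta,a}$ by
\[
N^2(i^2+j^2-a^2-b^2)+(\beta-\alpha)(a-j)>0 .
\]
By downward induction on the height, every product of modes is a nonzero multiple of the ordered product with the same factors, plus ordered products of the same content and greater height. In particular the ordered products span.

Suppose that those of content $\m$ are linearly dependent. Sort ordered products by height, and break ties lexicographically by multiplicities. This order is compatible with adding multiplicities. Let $Z$ be the first product occurring in the dependence. Multiply the dependence by an arbitrary ordered product and reorder. This expresses every ordered product containing all the factors of $Z$ through later ones. For large $n$ we therefore get
\[
\dim\cZ_{n\one}\leq H(n\one)-H(n\one-\m)=O(n^{g-1}),
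\]
which contradicts Proposition \ref{reach}.
\end{proof}

So, within each content, the modes satisfy no relations beyond the consequences of the quadratic relations in Lemma \ref{ZF}.

\subsection{Products of the Matrices}

Fix $\m$ with $\ell=|\m|\geq1$, and let $u^0$ be the weakly increasing word of content $\m$. Split $z_1,\dots,z_\ell$ into consecutive blocks of sizes $m_0,\dots,m_N$. Let $\Pol_\m$ consist of the polynomials that are symmetric in each block and whose exponents in block $\alpha$ lie in $I_\alpha$. For a linear functional $\phi$ on $\cZ_\m$, put $\phi_u=\phi(X_u(\mathbf z))$. Proposition \ref{basis} says that
\[
\phi\mapsto\phi_{u^0}\quad\text{is a bijection from }\cZ_\m^*\text{ to }\Pol_\m .
\]
Let $J\subset\mathbb C[z_1,\dots,z_\ell]$ be the ideal generated by $s_k=e_k(\mathbf z)-\binom\ell k$ for $1\leq k\leq\ell$, where $e_k$ is the elementary symmetric polynomial.

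\begin{lemma}\label{dual}
The functional $\phi$ vanishes on $\cA_\m$ if and only if $\phi_{u^0}\in J$.
\end{lemma}

\begin{proof}
Put $f=\phi_{u^0}$. By Lemma \ref{ZF}, every $\phi_u$ has the form $T_{i_1}\cdots T_{i_r}f$. By the same lemma and \eqref{Tid}, the span of the $\phi_u$ is stable under the $T_i$. Hence $\phi$ vanishes on $\cA_\m$ exactly when $(T_{i_1}\cdots T_{i_r}f)(\one)=0$ for all sequences $i_1,\dots,i_r$ with $r\geq0$.

The Leibniz rule for divided differences gives
\[
T_{i_1}\cdots T_{i_r}=B\,\partial_{i_1}\cdots\partial_{i_r}+(\text{shorter products of the }\partial_i,\text{ with polynomial coefficients}),
\]
where $B$ is a polynomial with $B(\one)=(q-1)^r\neq0$. By induction on $r$, our condition is equivalent to $(\partial_{i_1}\cdots\partial_{i_r}f)(\one)=0$ for all sequences.

We now use a classical fact \cite{BGG}: a polynomial $f$ satisfies $(\partial_{i_1}\cdots\partial_{i_r}f)(0)=0$ for all sequences, including the empty one, if and only if it lies in the ideal generated by the symmetric polynomials vanishing at $0$. Translating all variables by $1$ gives the lemma.
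\end{proof}

\begin{proposition}\label{dim}
We have $\dim\cA_\m=h(\m)$. Every element of $\Pol_\m\cap J$ has the form $\sum_ks_kf_k$, where each $f_k$ has degree at most $N-1$ in each variable.
\end{proposition}

\begin{proof}
Let $\mathbb P$ be the product of the projective spaces $\mathbb P^{m_\alpha}$ with $m_\alpha>0$. It has dimension $\ell$. Write $e_{\alpha,0},\dots,e_{\alpha,m_\alpha}$ for the homogeneous coordinates. On the chart where all $e_{\alpha,0}=1$, identify $e_{\alpha,i}$ with the $i$th elementary symmetric polynomial of block $\alpha$.

Let $\mathcal L_k$ be the line bundle of multidegree $(d_\alpha-k)_\alpha$. Its sections are the block-symmetric polynomials of degree at most $d_\alpha-k$ in each variable of block $\alpha$. Thus $\Pol_\m=\zeta H^0(\mathcal L_0)$, where $\zeta$ is the product of the variables outside block $0$. The only zero of $J$ is $\one$, so $\zeta$ is invertible modulo $J$.

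Define $E_k$ by $\sum_kE_kx^k=\prod_\alpha\sum_ie_{\alpha,i}x^i$. The $\ell$ forms $E_k-\binom\ell kE_0$, $k\geq1$, have multidegree $(1,\dots,1)$ and restrict to the $s_k$ on the chart. A product of nonzero polynomials is nonzero, so $E_0\neq0$ at any common zero. There is therefore exactly one common zero, and it lies in the chart. Let $\mathcal J$ be the ideal sheaf generated by these forms. Averaging over permutations within the blocks shows that a block-symmetric polynomial in $J$ is a combination of the $s_k$ with block-symmetric coefficients. Hence $\Pol_\m\cap J=\zeta H^0(\mathcal J\mathcal L_0)$.

The $\ell$ forms cut out a point in a smooth variety of dimension $\ell$, so their Koszul complex is exact \cite[Ch.~17--18]{Eis}:
\begin{equation}\label{kos}
0\to\mathcal L_\ell\to\cdots\to\mathcal L_k^{\oplus\binom\ell k}\to\cdots\to\mathcal L_1^{\oplus\ell}\to\mathcal J\mathcal L_0\to0 .
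\end{equation}
On $\mathbb P^m$, a line bundle of degree $j$ has cohomology only in degree $0$ if $j\geq0$, only in degree $m$ if $j\leq-m-1$, and none otherwise \cite[III.5.1]{Har}. The $d_\alpha$ differ by at most one, so the first two cases cannot both occur among the factors of $\mathcal L_k$. The K\"unneth formula gives $H^i(\mathcal L_k)=0$ for $0<i<\ell$.

Break \eqref{kos} into short exact sequences. For the kernel of the map out of the $k$th term, $H^1$ vanishes as soon as $H^i(\mathcal L_{k+i})=0$ for $1\leq i\leq\ell-k$. This holds for all $k\geq1$, so \eqref{kos} remains exact on global sections. With Lemma \ref{dual} we obtain
\[
\dim\cA_\m=\dim\Pol_\m-\dim(\Pol_\m\cap J)=\sum_{k\geq0}(-1)^k\binom\ell k\dim H^0(\mathcal L_k)=h(\m).
\]
Exactness at the last term gives $\Pol_\m\cap J=\sum_ks_k\,\zeta H^0(\mathcal L_1)$. Elements of $\zeta H^0(\mathcal L_1)$ have degree at most $N-1$ in each variable.
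\end{proof}

The determinant $\Delta$ lets us pass from modes back to words.

\begin{lemma}\label{cond}
$\Delta\,\cZ_\m\subset\cA_{\m+\one}$ for every $\m$.
\end{lemma}

\begin{proof}
Let $\phi$ be a functional on $\cZ_{\m+\one}$ vanishing on $\cA_{\m+\one}$. The $T_i$ commute with the $s_k$ and, by \eqref{Tmon}, preserve a common bound on the degrees in the individual variables. By Lemma \ref{dual} and Proposition \ref{dim}, every $\phi_u$ therefore has the form $\sum s_kf_k$, with $f_k$ of degree at most $N-1$ in each variable.

Take $u=01\cdots N\,v$, where $v$ has content $\m$, and antisymmetrise $\phi_u$ in its first $N+1$ variables. This operation commutes with the $s_k$. It kills each $f_k$, because only $N$ exponents are available. So the result is zero. Its coefficient of $z_1^0z_2^1\cdots z_{N+1}^N$ is $\phi\big(\Delta X_v(z_{N+2},z_{N+3},\dots)\big)$. Hence $\phi$ vanishes on $\Delta\cZ_\m$.
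\end{proof}

\section{Optimality of the Matrix Product Formulation}

\subsection{Rank across a Cut}

\begin{lemma}\label{pair}
Suppose that all entries of $\m'$ exceed $n$.
\begin{enumerate}
\item[(i)] For each $\omega$ there is an $A$-monomial $\kappa$ such that every nonzero element of $\kappa F_{n,\omega}$ is the leading term of an element of $\cA_{\m'}$.
\item[(ii)] Let $G\in\cA_\m$ be nonzero, with $\lt G=\kappa_1V$ for an $A$-monomial $\kappa_1$ and some $V\in F_n$. Then $\Tr(GG')>0$ for some $G'\in\cA_{\m'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $Z\in\cZ_{n\one}$, Lemma \ref{cond} shows that
\[
\Delta\,Z\prod_\alpha X_{\alpha,\alpha}^{\,m'_\alpha-n-1}\in\cA_{\m'} .
\]
Its leading term is $\lt Z$ times a fixed $A$-monomial, up to a power of $q$. So (i) follows from Proposition \ref{reach}.

For (ii), use (F3) and (i) to choose $G'\in\cA_{\m'}$ with $\lt G'=\kappa_2V^*$, where $\kappa_2$ is an $A$-monomial. The leading term of $GG'$ is a positive multiple of $\kappa_1\kappa_2VV^*$ and has weight zero. Components of nonzero weight have no diagonal entries. The diagonal entries of $GG'$ are therefore nonnegative and not all zero. Their sum is finite by Proposition \ref{stat}.
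\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(a) The rank is at most $\dim\cA_\m=h(\m)$. Put $n=2(N-1)\ell$. By (F1), the leading term of any nonzero $G\in\cA_\m$ lies in $F_n$. If all $m'_\alpha>n$, Lemma \ref{pair}(ii) shows that $G$ pairs nontrivially with $\cA_{\m'}$. The rank then equals $\dim\cA_\m$.

(b) Choose a basis of $F_n$ consisting of homogeneous elements. Apply Lemma \ref{pair}(i), with $\m$ in place of $\m'$, to lift this basis to elements of $\cA_\m$. Any nontrivial combination $G$ of the lifts has leading term $\kappa_1V$ with $0\neq V\in F_n$. By Lemma \ref{pair}(ii), $G$ pairs nontrivially with $\cA_{\m'}$. The rank is thus at least $\dim F_n$, and (F2) applies.
\end{proof}

\subsection{Size of the Matrices}

\begin{proof}[Proof of Theorem \ref{T2}]
Take $m_\alpha=\lfloor P_\alpha/2\rfloor$ and $m'_\alpha=P_\alpha-m_\alpha$. Theorem \ref{T1}(b) gives $\rank M(\m,\m')\geq c_1L^g$, with $c_1>0$ depending only on $N$ and $\rho$. If \eqref{general} holds, this rank is at most the dimension of the span of the products of the first $|\m|$ matrices.

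(a) With $k$ oscillators, the entries of these products can be reordered into combinations of the $\prod_i\epsilon_i^{a_i}\delta_i^{a'_i}$ with $a_i,a_i'\leq bL$. The span has dimension at most $b^2(bL+1)^{2k}$. Letting $L\to\infty$ gives $2k\geq g$.

(b) For numerical matrices the span has dimension at most $b^2$, which gives the lower bound. For the upper bound, let $\bar X_\alpha$ be $X_\alpha$ truncated to the states $|\mathbf i\rangle$ with all $i_p\leq2L$. Each term of $X_\alpha$ acts on each oscillator by $1$, $\epsilon$, $\delta$ or $A$. Hence a product $\bar X_w$ of length $L$ agrees with $X_w$ on the states with all $i_p\leq L$. Moreover, $X_w$ is a combination of the $\prod_p\epsilon_p^{a_p}\delta_p^{i_p}$ with all $i_p\leq L$.

A nonzero combination of this kind does not annihilate $|\mathbf i\rangle$, if $\mathbf i$ is a componentwise minimal exponent of the $\delta$'s occurring in it. Every linear relation among the $\bar X_w$ is therefore a relation among the $X_w$. It follows that $\pi(w)=\Tr(B\bar X_w)$ for some matrix $B$, which we absorb into the first site.

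(c) The ordered products of length $\ell$ in $N^2+1$ modes number $\binom{\ell+N^2}{N^2}$, which bounds $R_\ell$ from above. For the lower bound, consider the contents with $|\m|=\ell$ and $|m_\alpha-\ell P_\alpha/L|\leq\rho\ell/2$ for all $\alpha$. For large $\ell$ there are at least a constant times $\ell^N$ of them. For each one, all entries of $\m$ and of the complementary content $\m'$ are at least $\rho\ell/2$. Theorem \ref{T1}(b) and $g+N=N^2$ give the bound. For bounded $\ell$, use $R_\ell\geq1$.

If all $P_\alpha\geq2N\ell$, then every $\m$ with $|\m|=\ell$ occurs, and Theorem \ref{T1}(a) gives $R_\ell=\sum_{|\m|=\ell}h(\m)$. The sum of the $k$th product in \eqref{h} is the coefficient of $x^\ell$ in
\[
\prod_\alpha(1-x)^{-(d_\alpha-k+1)}=(1-x)^{-(N^2+1-k(N+1))}.
\]
This proves \eqref{r}.
\end{proof}

\subsection{Some Examples}

The number of independent relations among products of $\ell$ matrices $X_\alpha$, counted content by content, is $(N+1)^\ell-r_\ell$. For $N=2$ the first values of $r_\ell$ are $3,9,23$, and for $N=3$ they are $4,16,64,241$. For instance $h(1,1,1,1)=36-16=20$, so the $24$ products of four distinct three-species matrices satisfy exactly four independent relations.

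In general, the first relations appear at length $N+1$. Regard $f(k)=\binom{\ell+N^2-k(N+1)}{\ell}$ as a polynomial in $k$ of degree $\ell$. Taking its $\ell$th difference gives
\[
\sum_{k=0}^\ell(-1)^k\binom\ell kf(k)=(N+1)^\ell .
\]
Now $f(N)=0$ when $\ell\geq N$, and $f(N+1)=(-1)^{N+1}\binom{2N}{N+1}$ when $\ell=N+1$. Comparison with \eqref{r} shows that
\[
r_\ell=(N+1)^\ell\quad(\ell\leq N),\qquad r_{N+1}=(N+1)^{N+1}-\binom{2N}{N+1}.
\]

No other choice of matrices can satisfy more such relations. Suppose that site-independent matrices $\tilde X_\alpha$ represent $\pi$ in every sector, with arbitrary normalisations. A relation among their products of content $\m$ is a relation among the rows of every $M(\m,\m')$. By Theorem \ref{T1}(a), it also holds for the $X_\alpha$.

\section{Discussion}

We have shown that, under partial asymmetry, the hierarchical construction of \cite{EFM,PEM} uses the least possible number of tensor factors. Its algebraic structure has two layers. The $N^2+1$ modes generate a quadratic algebra in which ordered products form a basis in each content. The matrices themselves are sums of modes, and their relations of fixed content are described by Lemma \ref{dual} and counted by \eqref{h}.

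The two excluded values of $q$ are genuine exceptions to Theorem \ref{T1}. At $q=1$ the measure is uniform and every $M(\m,\m')$ has rank one. At $q=0$ we have $A\epsilon=0$ and $A^2=A$. Then $X_1X_0=X_1^2$, and hence $X_1X_0X_1=X_1X_1X_0$. For $N\geq3$ this relation of length three is incompatible with the equality in Theorem \ref{T1}(a). Our lower bounds use the invertibility of $A$ and make no claim about the totally asymmetric case.

When the two arcs have comparable lengths, we have found the order of the Schmidt rank but not its exact value. Some condition on the size of $\m'$ is necessary for the equality in Theorem \ref{T1}(a), since the rank is also at most $h(\m')$. We do not expect the factor $2(N-1)$ to be the best possible. Finally, all our results concern exact representations. It would be interesting to know how much smaller the matrices can be when a small error in the probabilities is allowed.

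\end{document}
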